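\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{{\textup{loc}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Constraint maps of Bernoulli type]{Constraint maps of Bernoulli type:\\ a short proof of regularity near the free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider maps $u\in W^{1,2}(\Omega;\overline M)$ that minimize
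$$
\int_\Omega (|Du|^2+q^2\chi_{u^{-1}(M)})\,dx,\qquad q>0,
$$
where the complement of $M\subset\R^m$ is uniformly convex. Figalli, Guerra, Kim and Shahgholian proved that such maps obey a universal Lipschitz bound in a universal neighborhood of the non-coincidence set $u^{-1}(M)$. We give a short proof of their theorem, which needs $\partial M$ to be only $C^2$ rather than $C^3$.

The $\e$-regularity theorem is obtained by harmonic replacement. A ball on which it applies is then found by counting dyadic scales and using unique continuation once. Beyond textbook material, we quote only Luckhaus' interpolation lemma and Aronszajn's theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a bounded domain $\Omega\subset\R^n$, $n\geq1$, a domain $M\subset\R^m$, $m\geq 2$, of class $C^2$, and a constant $q\geq0$. A map $u\in W^{1,2}(\Omega;\overline M)$ is a \emph{minimizing constraint map} for
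$$
\cE_q[v]:=\int_\Omega(|Dv|^2+q^2\chi_{v^{-1}(M)})\,dx
$$
if $\cE_q[u]\leq\cE_q[v]$ whenever $v\in W^{1,2}(\Omega;\overline M)$ and $v-u\in W^{1,2}_0(\Omega;\R^m)$.

Inside the coincidence set $u^{-1}(\partial M)$ such a map is a harmonic map into $\partial M$, and it may be discontinuous. Figalli, Guerra, Kim and Shahgholian \cite{FGKS1} discovered that, if $q>0$ and the obstacle $M^c$ is uniformly convex, the discontinuities keep a definite distance from the free boundary. The purpose of this paper is to prove their theorem by a short and direct argument.

\subsection{A short overview of the literature}

For $q=0$, the partial regularity of constraint maps goes back to Duzaar \cite{D} and Duzaar--Fuchs \cite{DF}, following the theory of Schoen--Uhlenbeck \cite{SU}. Luckhaus \cite{L} proved partial H\"older continuity for a wide class of almost minimizers. More recently, the free boundary was studied in \cite{FKS}, and the case $q=0$ of Theorem \ref{thm:main} below was settled in \cite{FGKS2}, for smooth obstacles, through a quantitative unique continuation estimate. Liu \cite{Liu} found the sharp smoothness of $\partial M$ under which continuous minimizers are $C^{1,1}$.

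For $q>0$, the functional is a vectorial form of that of Alt and Caffarelli \cite{AC}; its Alt--Phillips variant is treated in \cite{Z}. The only proof of Theorem \ref{thm:main} known to us is the one in \cite{FGKS1}, which has two parts. The first derives $\e$-regularity from an approximation by minimizers with a flat constraint, $W^{1,p}$-estimates by maximal functions, $W^{2,p}$-estimates for the projection of $u$ onto $\partial M$, and the scalar theory of \cite{AC,GS}. The second uses the compactness of minimizers and their tangent maps to show that $\dist(u,\partial M)$ is continuous and vanishes to infinite order at singular points, which is incompatible with nondegeneracy. Of these steps, only nondegeneracy is needed here.

\subsection{Main results}

We always assume that, for some $\kappa\geq1$,
\begin{equation}\label{eq:balls}
\text{every point of $\partial M$ is touched from both sides by balls of radius $1/\kappa$.}
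\end{equation}
This is automatic if $\partial M$ is compact. It is convenient to include the weight in the normalized energy, by setting
$$
E(x,r):=r^2\fint_{B_r(x)}(|Du|^2+nq^2)\,dy .
$$
The first result, which does not require convexity, is a version of \cite[Theorem 1.1]{FGKS1}.

\begin{thm}[$\e$-regularity]\label{thm:e-reg}
Let $M$ be a $C^2$-domain satisfying \eqref{eq:balls}. There are $\e_0\in(0,1)$ and $C$, depending only on $n$, $m$ and $\kappa$, with the following property. If $u$ is a minimizing constraint map for $\cE_q$, $q\geq0$, and $E(x_0,r)\leq\e_0$ for a ball $B_r(x_0)\subset\Omega$, then
$$
\|Du\|_{L^\infty(B_{r/4}(x_0))}^2\leq \frac{C}{r^2}E(x_0,r).
$$
\end{thm}

As in \cite{FGKS1}, we call $M^c$ \emph{uniformly convex} if there is $R>0$ such that each point of $\partial M$ lies on the boundary of a closed ball of radius $R$ containing $M^c$. In this case $\dist(u,\partial M)$ is subharmonic (Lemma \ref{lem:sub}), and $u^{-1}(M)$ denotes the set where its precise representative is positive. The main theorem is \cite[Theorem 1.5]{FGKS1}, with $C^2$ in place of $C^3$.

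\begin{thm}\label{thm:main}
Let $M$ be a $C^2$-domain with uniformly convex complement, and let $u\in W^{1,2}(\Omega;\overline M)$ be a minimizing constraint map for $\cE_q$, $q>0$, with $\int_\Omega|Du|^2\,dx\leq\Lambda$. For each $\eta>0$ there are $\delta_\eta\in(0,\eta)$ and $c_\eta>1$ such that
$$
\|Du\|_{L^\infty(B_{\delta_\eta}(u^{-1}(M))\cap\Omega_\eta)}\leq c_\eta,
$$
where $\Omega_\eta:=\{x\in\Omega:\dist(x,\partial\Omega)>\eta\}$. The numbers $\delta_\eta/\eta$ and $c_\eta$ depend only on $n$, $m$, $q$, $\eta^{-n}\Lambda$, $\partial M$ and $\max\{\eta,1\}$.
\end{thm}

\begin{rem}
In \cite{FGKS1} the dependence of the constants on $\eta$ is recorded by the subscript: the proof there starts by rescaling to $\eta=1$, which turns $q$ into $\eta q$. The last sentence of Theorem \ref{thm:main} makes this dependence explicit for $\eta\leq1$. We claim no uniformity as $\eta\to\infty$.
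\end{rem}

\begin{rem}
A footnote to \cite[Theorem 1.1]{FGKS1} asks whether the $C^3$ assumption can be relaxed. The two theorems above show that it can. The reason is that we never differentiate the projection onto $\partial M$ twice.
\end{rem}

\subsection{Idea of the proofs}

\subsubsection{Theorem \ref{thm:e-reg}}
H\"older continuity, with some small exponent, follows from the classical scheme of harmonic approximation and a hybrid inequality \cite{SU,HKL,L,Simon}. We then flatten $\partial M$ near the image of a contact point and make two harmonic replacements. Replacing all the components bounds the mean of $|Du|^2$ up to a logarithm. Replacing only the tangential components leaves the non-coincidence set unchanged, so $q$ drops out and the logarithm disappears for them. The normal component is handled by its sign.

The iteration of harmonic replacements, with a logarithmic bound as a first step, is borrowed from the work of David and Toro \cite{DT} on scalar almost minimizers. For $q=0$, a related passage from continuity to Lipschitz continuity appears in \cite{Liu}.

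\subsubsection{Theorem \ref{thm:main}}
Set $w:=\dist(u,\partial M)$ and suppose that $w(0)>0$. One family of competitors gives both
$$
\Delta (R+w)^2\geq|Du|^2\chi_{\{w>0\}}\qquad\text{and}\qquad \sup_{B_r}w\geq cqr.
$$
By the first inequality, the normalized energies carried by $\{w>0\}$ are summable over dyadic scales. By the second, and the mean value inequality, $\{w>0\}$ fills a fixed fraction of $B_r$ at a fixed proportion of these scales. Hence there is a scale, not too small, at which $|Du|$ is small on a set of definite measure. Unique continuation then makes the whole energy small, and Theorem \ref{thm:e-reg} applies.

The idea of combining subharmonicity, nondegeneracy and unique continuation comes from \cite{FGKS1}; the subharmonicity has its origin in \cite{D} and the nondegeneracy in \cite{AC}. It is the selection of a single scale that lets us avoid tangent maps and any information about $w$ at singular points.

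\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes the setting and states the two quoted results. Sections \ref{sec:basic} and \ref{sec:e-reg} prove Theorem \ref{thm:e-reg}. The scale is selected in Section \ref{sec:dense}, unique continuation is applied in Section \ref{sec:ucp}, and Theorem \ref{thm:main} is proved in Section \ref{sec:reg}.

\subsection{Notation}

\begin{center}
\begin{tabular}{ll}
$\rho$, $\nu=\nabla\rho$ & signed distance to $\partial M$, positive in $M$, and its gradient\\[2pt]
$w$, $P$ & the distance part $\rho\circ u$, and the non-coincidence set $\{w>0\}$\\[2pt]
$(f)_r$ & mean value of $f$ over $B_r=B_r(0)$\\[2pt]
$E(r)$, $W(r)$ & $E(0,r)$, and $\fint_{B_r}|u-(u)_r|^2\,dx$\\[2pt]
$u_{x,r}$ & the rescaled map $y\mapsto u(x+ry)$\\[2pt]
$r_k$ & the dyadic radius $2^{-k}$, $k\geq1$\\[2pt]
$C$, $c$ & positive constants depending only on $n$, $m$, $\kappa$, unless indicated
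\end{tabular}
\end{center}

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem setting}

We may and do assume that $n\geq3$. Indeed, by Fubini's theorem, $(x,z)\mapsto u(x)$ is a minimizing constraint map in $\Omega\times(-\ell,\ell)^2$. Taking $\ell=r$ in Theorem \ref{thm:e-reg} and $\ell=2\eta$ in Theorem \ref{thm:main} changes $E(x_0,r)$ and $\eta^{-n}\Lambda$ by at most dimensional factors.

The map $u_{x,r}$ minimizes $\cE_{rq}$, and $E$ and $W$ are invariant under this rescaling. Accordingly, in all lemmas and propositions from Section \ref{sec:basic} on, \emph{$u$ is a minimizing constraint map for $\cE_q$ in $B_1$}. Note that $q^2\leq E(1)$.

We recall the standard consequences of \eqref{eq:balls}; see \cite[Section 14.6]{GT}. Let $c_0:=1/(2\kappa)$. On $\{\rho\geq-c_0\}$ the nearest point projection onto $\overline M$ is $\pi(y)=y+\dist(y,\overline M)\nu(y)$, and its pointwise Lipschitz constant is at most $1+C\dist(y,\overline M)$. Comparing $u$ with $\pi\circ v$ in a ball $B$, we get
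\begin{equation}\label{eq:almost}
\int_B|Du|^2\,dx\leq\int_B\big(1+C\dist(v,\overline M)\big)|Dv|^2\,dx+q^2|B|
\end{equation}
for all $v\in u+W^{1,2}_0(B;\R^m)$ with $\dist(v,\overline M)\leq c_0$.

If $0\in\partial M$ and $\nu(0)=e_m$, then in $\{|y|<c\}$ we have $M=\{y^m>\gamma(y')\}$, where $\gamma(0)=0$ and $|\nabla\gamma(y')|\leq C|y'|$. Thus $\Phi(y):=(y',y^m-\gamma(y'))$ flattens $\partial M$, and
\begin{equation}\label{eq:flat}
|\nabla\Phi(y)-I|+|\nabla\Phi^{-1}(y)-I|\leq C|y|.
\end{equation}

Finally, suppose that $M^c$ is uniformly convex. Then it is a compact convex body with principal curvatures $\kappa_i\geq1/R$, and $\rho\in C^2(\overline M)$. The matrix $\Hess\rho$ annihilates $\nu$, and its eigenvalues on $\nu^\perp$ are $\kappa_i/(1+\kappa_i\rho)$. Therefore
\begin{equation}\label{eq:convex}
0\leq I-s\Hess\rho\leq\Big(1-\frac{s}{R+\rho}\Big)I\quad\text{on }\nu^\perp,\qquad\text{for }0\leq s\leq\rho.
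\end{equation}

\subsection{Two classical results}

The first is \cite[Lemma 1]{L}, in the form given in \cite[Section 2.6]{Simon}, when one of the two boundary maps is constant.

\begin{lem}[Luckhaus]\label{lem:luck}
Let $N\subset\R^m$, $p\in N$, $g\in W^{1,2}(\partial B_1;N)$ and $\lambda\in(0,\frac12)$. Set $a:=\int_{\partial B_1}|Dg|^2$ and $b:=\int_{\partial B_1}|g-p|^2$. There is $v\in W^{1,2}(B_1;\R^m)$ with trace $g$ such that, for some $C=C(n,m)$,
$$
\int_{B_1}|Dv|^2\,dx\leq C\Big(\lambda a+\frac b\lambda\Big),\qquad \dist(v,N)^2\leq \frac{C}{\lambda^{n}}\big(\sqrt{ab}+b\big)\quad\text{a.e.}
$$
\end{lem}

\begin{thm}[Aronszajn \cite{A}]\label{thm:aron}
Let $G\subset\R^n$ be open and connected, and let $v\in W^{2,2}_\loc(G;\R^m)$ satisfy $|\Delta v|\leq L(|v|+|Dv|)$ a.e., with $L\in L^\infty_\loc(G)$. If $x_0\in G$ and $\int_{B_r(x_0)}|v|^2\,dx=O(r^j)$ as $r\to0$ for every $j$, then $v\equiv0$.
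\end{thm}

We use it through the following consequence, obtained by a well-known argument; cf.\ \cite{dFG}.

\begin{lem}\label{lem:ucp}
Let $G$ be open and connected, and let $v\colon G\to\R^m$ be locally Lipschitz, with $|\Delta v|\leq C|Dv|^2$. If $Z:=\{Dv=0\}$ has positive measure, then $v$ is constant.
\end{lem}

\begin{proof}
We have $v\in W^{2,2}_\loc(G)$ and $|\Delta v|\leq L|Dv|$ with $L$ locally bounded. We may assume that $0\in G$ is a density point of $Z$. For small $r$, the Caccioppoli, Sobolev--Poincar\'e and H\"older inequalities give
$$
\int_{B_r}|Dv|^2\leq\frac C{r^2}\int_{B_{2r}}|v-(v)_{2r}|^2\leq\frac C{r^2}\Big(\int_{B_{2r}}|Dv|^{\frac{2n}{n+2}}\Big)^{\frac{n+2}n}\leq C\Big(\frac{|B_{2r}\setminus Z|}{|B_{2r}|}\Big)^{\frac2n}\int_{B_{2r}}|Dv|^2 .
$$
The last coefficient tends to $0$ with $r$, so $\int_{B_r}|Dv|^2=O(r^j)$ for every $j$. By Poincar\'e's inequality, summed over dyadic radii, the same holds for $\int_{B_r}|v-v(0)|^2$. Now apply Theorem \ref{thm:aron} to $v-v(0)$.
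\end{proof}

\section{Basic properties of constraint maps}\label{sec:basic}

We begin with the monotonicity of the normalized energy.

\begin{lem}\label{lem:monot}
The function $r\mapsto E(x,r)$ is nondecreasing on $(0,1-|x|]$.
\end{lem}

\begin{proof}
Let $e(r):=\int_{B_r(x)}|Du|^2$. For a.e.\ $r$, comparison with the $0$-homogeneous extension of $u|_{\partial B_r(x)}$ gives $e(r)\leq\frac r{n-2}e'(r)+q^2|B_r|$. Hence $(r^2e(r)/|B_r|)'\geq-(n-2)q^2r$, and the claim follows.
\end{proof}

Next we measure how far $u$ is from being harmonic. Set
$$
\beta:=\sup\Big\{\int_{B_1}Du:D\psi\,dx\ :\ \psi\in W^{1,\infty}(B_1;\R^m),\ \psi=0\text{ on }\partial B_1,\ |D\psi|\leq1\Big\}.
$$
The test maps in this definition satisfy $|\psi|\leq1$.

\begin{lem}\label{lem:harm}
\begin{enumerate}[(i)]
\item If $q\leq1$, then for all $\psi\in W^{1,2}_0(B_1;\R^m)$ with $|\psi|\leq1$,
\begin{equation}\label{eq:harm}
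\Big|\int_{B_1}Du:D\psi\,dx\Big|\leq C\int_{B_1}|\psi||Du|^2\,dx+Cq\Big(1+\int_{B_1}|D\psi|^2\,dx\Big).
\end{equation}
In particular, $\beta\leq C(E(1)+q)$.
\item For every $q\geq 0$ we have $(w)_1\,\beta\leq CE(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $0<t\leq c_0$, take $v=u\pm t\psi$ in \eqref{eq:almost}. As $\dist(v,\overline M)\leq t|\psi|$, we obtain
$$
2t\Big|\int Du:D\psi\Big|\leq Ct\int|\psi||Du|^2+Ct^2\int|D\psi|^2+Cq^2.
$$
Divide by $t$ and choose $t=c_0q$, or let $t\to0$ if $q=0$.

(ii) Let $\psi$ be as in the definition of $\beta$. For $|t|<1$ the map $u+tw\psi$ is admissible and has the same non-coincidence set as $u$. Hence $\int Du:D(w\psi)=0$, that is,
$$
(w)_1\int Du:D\psi=\int\big((w)_1-w\big)Du:D\psi-\int Du:(\psi\otimes Dw).
$$
The right-hand side is at most $CE(1)$, by Poincar\'e's inequality and $|Dw|\leq|Du|$.
\end{proof}

The last lemma of this section is a hybrid inequality in the sense of \cite{HKL}. It is the only place where Lemma \ref{lem:luck} is used; compare \cite[Section 2.8]{Simon}.

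\begin{lem}\label{lem:hybrid}
For each $\theta\in(0,1)$ there is $C_\theta$ such that, for all $r\leq\frac12$,
$$
E(r)\leq\theta E(2r)+C_\theta\big(1+E(2r)\big)^2W(2r)+Cq^2r^2.
$$
\end{lem}

\begin{proof}
Rescale so that $r=1$, and write $E=E(2)$, $W=W(2)$. Let $p\in\overline M$ be a point nearest to $(u)_2$, so that $|u-p|\leq2|u-(u)_2|$ a.e. By Fubini's theorem there is $s\in(1,2)$ such that $u|_{\partial B_s}\in W^{1,2}(\partial B_s;\overline M)$,
$$
\int_{\partial B_s}|Du|^2\leq CE\qquad\text{and}\qquad\int_{\partial B_s}|u-p|^2\leq CW.
$$
Given $\lambda\in(0,\frac12)$, Lemma \ref{lem:luck} provides $v\in u+W^{1,2}_0(B_s;\R^m)$ with
$$
\int_{B_s}|Dv|^2\leq C(\lambda E+\lambda^{-1}W),\qquad\dist(v,\overline M)^2\leq C\lambda^{-n}(\sqrt{EW}+W).
$$
If $(1+E)W\leq\delta$, for a small $\delta$ depending on $\lambda$, then $\dist(v,\overline M)\leq c_0$ and \eqref{eq:almost} yields $E(1)\leq C(\lambda E+\lambda^{-1}W+q^2)$. Otherwise, $E(1)\leq E\leq\delta^{-1}(1+E)^2W$. It remains to choose $\lambda$ with $C\lambda\leq\theta$.
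\end{proof}

\section{The \texorpdfstring{$\e$}{epsilon}-regularity theorem}\label{sec:e-reg}

The energy decays whenever $u$ is nearly harmonic. We state this without assuming that the energy is small, since it will be used again in Section \ref{sec:reg}.

\begin{lem}\label{lem:decay}
Given $\theta\in(0,1)$ and $K\geq1$, there are $\tau\in(0,\frac14]$ and $C_1$, depending only on $\theta$, $K$, $n$, $m$ and $\kappa$, such that
$$
E(1)\leq K\quad\Longrightarrow\quad E(\tau)\leq\theta E(1)+C_1\beta^2.
$$
\end{lem}

\begin{proof}
For $x\in B_{1/2}$ and $s\leq\frac12$, let $A_s(x):=\fint_{B_s(x)}u$. The radial $C^1$ solution of
$$
\Delta\zeta=\frac{\chi_{B_s}}{|B_s|}-\frac{\chi_{B_{1/2}}}{|B_{1/2}|}
$$
that vanishes outside $B_{1/2}$ satisfies $|D\zeta|\leq Cs^{1-n}$. Testing each component of $u$ with $\zeta(\cdot-x)$ shows that $|A_s-A_{1/2}|\leq Cs^{1-n}\beta$ in $B_{1/2}$. Moreover, $\int_{B_{1/2}}|u-A_s|^2\leq Cs^2E(1)$, and $|DA_{1/2}|^2\leq CE(1)$ in $B_{1/2}$. Thus, for $\tau\leq\frac14$,
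$$
W(2\tau)\leq\fint_{B_{2\tau}}|u-A_{1/2}(0)|^2\leq C(\tau^{-n}s^2+\tau^2)E(1)+Cs^{2-2n}\beta^2.
$$
Take $s=\tau^{1+n/2}$ and apply Lemma \ref{lem:hybrid} with $\theta/2$. Since $E(2\tau)\leq E(1)$ and $q^2\leq E(1)$, we find
$$
E(\tau)\leq\Big(\frac\theta2+C_\theta K^2\tau^2\Big)E(1)+C_{\theta,K,\tau}\,\beta^2 ,
$$
and we conclude by choosing $\tau$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:e-reg}]
We may assume that $B_r(x_0)=B_1$. Write $\e^2:=E(1)\leq\e_0$, so that $q\leq\e$.

\medskip
\textbf{Step 1} (H\"older continuity)\textbf{.}
For $x\in B_{1/2}$ and $r\leq\frac12$, Lemma \ref{lem:monot} gives $E(x,r)\leq2^{n-2}\e^2$. Apply Lemma \ref{lem:decay}, with $\theta=\frac14$ and $K=1$, and Lemma \ref{lem:harm}(i) to $u_{x,r}$. If $\e_0$ is small, we get
$$
E(x,\tau r)\leq\tfrac14E(x,r)+CE(x,r)^2+Cq^2r^2\leq\tfrac12E(x,r)+C\e^2r^2.
$$
By iteration, $E(x,r)\leq C\e^2r^{2\alpha}$, where $\tau^{2\alpha}=\frac12$. Morrey's lemma now yields $[u]_{C^{0,\alpha}(B_{1/2})}\leq C\e$. In particular, $P\cap B_{1/2}$ is open. In this set $u$ is harmonic, because small variations supported there are admissible and do not change $P$.

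\medskip
\textbf{Step 2} (two harmonic replacements)\textbf{.}
Fix a contact point $z\in B_{3/8}\setminus P$. Our aim is to prove that
\begin{equation}\label{eq:contact}
\fint_{B_r(z)}|Du|^2\leq C\e^2\qquad\text{for all }r\leq\tfrac18.
\end{equation}
After a rigid motion of the target, $u(z)=0$ and $\nu(0)=e_m$. Set $U=(U',U^m):=\Phi\circ u$, so that $U^m\geq0$ and $P=\{U^m>0\}$ in $B_{1/8}(z)$. For $j\geq3$ write $B^j:=B_{r_j}(z)$ and $\|f\|_j:=(\fint_{B^j}|f|^2)^{1/2}$. Let $H_j=(H_j',H_j^m)$ be the harmonic map in $B^j$ with the boundary values of $U$. By Step 1 and the maximum principle, $|U|+|H_j|\leq C\e r_j^\alpha$ and $H_j^m\geq0$ in $B^j$.

Let $V$ be either $H_j$ or $(H_j',U^m)$. For $\e_0$ small, $\Phi^{-1}\circ V$ is a competitor for $u$ in $B^j$. Minimality and \eqref{eq:flat} give
$$
\|DU\|_j^2\leq(1+Cr_j^\alpha)\|DV\|_j^2+Cq^2 .
$$
For the second choice of $V$ the term $Cq^2$ is absent, since the non-coincidence set is unchanged. In both cases $\|D(U-V)\|_j^2=\|DU\|_j^2-\|DV\|_j^2$, and so
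\begin{equation}\label{eq:repl}
\|D(U-H_j)\|_j\leq Cr_j^{\alpha/2}\|DU\|_j+C\e,\qquad\|D(U'-H_j')\|_j\leq Cr_j^{\alpha/2}\|DU\|_j.
\end{equation}
As $|DH_j|^2$ is subharmonic, $\|DH_j\|_{j+1}\leq\|DH_j\|_j\leq\|DU\|_j$, and likewise for $H_j'$ and $U'$. The triangle inequality and \eqref{eq:repl} thus imply
$$
\|DU\|_{j+1}\leq(1+Cr_j^{\alpha/2})\|DU\|_j+C\e,\qquad\|DU'\|_{j+1}\leq\|DU'\|_j+Cr_j^{\alpha/2}\|DU\|_j.
$$
Since $\|DU\|_3\leq C\e$, the first inequality gives $\|DU\|_j\leq C\e j$. Inserting this into the second one and into \eqref{eq:repl}, and using $\sum_j jr_j^{\alpha/2}<\infty$, we obtain
\begin{equation}\label{eq:tang}
\|DU'\|_j\leq C\e\qquad\text{and}\qquad\|D(U-H_j)\|_j\leq C\e\qquad\text{for all }j\geq3.
\end{equation}

\medskip
\textbf{Step 3} (the normal component)\textbf{.}
By \eqref{eq:tang} and Poincar\'e's inequality, $\|U^m-H_j^m\|_j\leq C\e r_j$. Hence the means of $U^m$ over $B^j$ and over $B^{j+1}$ are both within $C\e r_j$ of $H_j^m(z)$. These means tend to $U^m(z)=0$ as $j\to\infty$, so summing their differences gives $H_j^m(z)\leq C\e r_j$. Since $H_j^m$ is harmonic and nonnegative in $B^j$, it follows that $|DH_j^m|\leq C\e$ in $B^{j+1}$. By \eqref{eq:tang} again, $\|DU\|_{j+1}\leq C\e$, which proves \eqref{eq:contact}.

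\medskip
\textbf{Step 4} (conclusion)\textbf{.}
By \eqref{eq:contact} and Lebesgue's differentiation theorem, $|Du|\leq C\e$ a.e.\ in $B_{1/4}\setminus P$. If $x\in B_{1/4}\cap P$, let $d:=\min\{\frac1{16},\dist(x,B_{1/2}\setminus P)\}$. Then $u$ is harmonic in $B_d(x)$, whence $|Du(x)|^2\leq\fint_{B_d(x)}|Du|^2$. When $d=\frac1{16}$, this is at most $C\e^2$. Otherwise $B_d(x)\subset B_{2d}(z)$ for a contact point $z\in B_{3/8}$, and we use \eqref{eq:contact}.
\end{proof}

\section{Nondegeneracy and density of the non-coincidence set}\label{sec:dense}

From now on $M^c$ is uniformly convex and $q>0$. Everything in this section follows from pushing $u$ towards the obstacle along the normal.

\begin{lem}\label{lem:push}
Let $\tilde w\in W^{1,2}(B_1)$ satisfy $0\leq\tilde w\leq w$, with $w-\tilde w$ compactly supported in $B_1$. Then
$$
\int_{B_1}\frac{w-\tilde w}{R+w}\big(|Du|^2-|Dw|^2\big)\,dx+q^2|\{\tilde w=0<w\}|\leq\int_{B_1}\big(|D\tilde w|^2-|Dw|^2\big)\,dx.
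$$
\end{lem}

\begin{proof}
Let $s:=w-\tilde w$ and $v:=u-s\,\nu(u)$. Then $\rho\circ v=\tilde w$ and $Dv=(I-s\Hess\rho(u))Du-\nu(u)\otimes Ds$. The component of $Dv$ along $\nu(u)$ is $D\tilde w$, and that of $Du$ is $Dw$. Applying \eqref{eq:convex} to the orthogonal components, we get
$$
|Dv|^2\leq|D\tilde w|^2+\Big(1-\frac s{R+w}\Big)\big(|Du|^2-|Dw|^2\big).
$$
Thus $v$ is admissible, and the claim follows from $\cE_q[u]\leq\cE_q[v]$.
\end{proof}

\begin{lem}\label{lem:sub}
The function $w$ is subharmonic, and $\Delta(R+w)^2\geq|Du|^2\chi_P$ in the weak sense.
\end{lem}

\begin{proof}
Let $\phi\in W^{1,2}(B_1)$ be nonnegative with compact support, and take $\tilde w=(w-t\phi)_+$ in Lemma \ref{lem:push}. We have $|D\tilde w|\leq|D(w-t\phi)|$, and $(w-\tilde w)/t$ increases to $\phi\chi_P$ as $t\downarrow0$. Dividing by $t$ and passing to the limit,
$$
0\leq\int_P\frac{\phi}{R+w}\big(|Du|^2-|Dw|^2\big)\leq-2\int Dw\cdot D\phi .
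$$
So $w$ is subharmonic. The choice $\phi=(R+w)\vp$, with $0\leq\vp\in C_c^\infty(B_1)$, gives
$$
\int_P\vp\big(|Du|^2+|Dw|^2\big)\leq-\int D(R+w)^2\cdot D\vp.\qedhere
$$
\end{proof}

We use the representative $w(x)=\lim_{r\to0}\fint_{B_r(x)}w$, and set
$$
S(r):=\sup_{B_r}w,\qquad\vartheta(r):=\frac{|P\cap B_r|}{|B_r|}.
$$
By the mean value inequality, for $r\leq1$,
\begin{equation}\label{eq:mvi}
S(r/2)\leq2^n(w)_r\leq2^n\vartheta(r)S(r).
\end{equation}

\begin{lem}[Nondegeneracy]\label{lem:ndeg}
If $0\in P$, then $S(r)\geq2^{-n-2}qr$ for all $r\in(0,1)$.
\end{lem}

\begin{proof}
Let $\sigma(r):=S(r)/(qr)$. For $r<\frac12$, apply Lemma \ref{lem:push} with $\tilde w=\min\{w,S(2r)(|x|/r-1)_+\}$ in $B_{2r}$ and $\tilde w=w$ elsewhere. Since $\tilde w=0$ in $B_r$ and $|D\tilde w|^2\leq|Dw|^2+S(2r)^2/r^2$ in $B_{2r}$, we obtain
$$
q^2|P\cap B_r|\leq r^{-2}S(2r)^2|B_{2r}|,\qquad\text{that is,}\qquad\vartheta(r)\leq2^{n+2}\sigma(2r)^2.
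$$
Together with \eqref{eq:mvi}, this gives $\sigma(r/2)\leq4^{n+2}\sigma(2r)^3$. If we had $\sigma(r)<2^{-n-2}$ for some $r<1$, it would follow by induction that $\sigma(4^{-k}r)\leq\sigma(r)$ for all $k$. Then $S(4^{-k}r)\to0$, contradicting $w(0)>0$.
\end{proof}

We can now select a scale at which $P$ has definite density but carries almost no energy.

\begin{prop}\label{prop:scale}
Suppose that $0\in P$, $q\geq q_0>0$ and $(w)_1\leq T$. For each $\delta>0$ there is $\underline r>0$, depending only on $n$, $R$, $q_0$, $T$ and $\delta$, such that for some $r\in[\underline r,\delta]$ with $r<1$,
$$
\vartheta(r)\geq2^{-n-2}\qquad\text{and}\qquad r^{2-n}\int_{P\cap B_r}|Du|^2\,dx\leq\delta.
$$
\end{prop}

\begin{proof}
In this proof $C$ depends only on $n$, $R$, $q_0$ and $T$. By \eqref{eq:mvi}, $S(\frac12)\leq2^nT$. By Lemma \ref{lem:sub}, for a.e.\ $t$,
$$
\frac d{dt}\fint_{\partial B_t}(R+w)^2\geq\frac1{\cH^{n-1}(\partial B_t)}\int_{P\cap B_t}|Du|^2 .
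$$
Integrating over $t\in(0,\frac12)$, we find
\begin{equation}\label{eq:sum}
\sum_{k\geq2}r_k^{2-n}\int_{P\cap B_{r_k}}|Du|^2\leq C.
\end{equation}

Call an index $k$ \emph{thin} if $\vartheta(r_k)<2^{-n-2}$. For a thin index, \eqref{eq:mvi} gives $S(r_{k+1})\leq S(r_k)/4$. So if $b$ of the indices $1,\dots,4N$ are thin, Lemma \ref{lem:ndeg} yields
$$
2^{-n-2}q_0\,2^{-4N-1}\leq S(r_{4N+1})\leq4^{-b}\,2^nT,
$$
whence $b\leq2N+C$. Therefore at least $N-C$ of the indices $N+1,\dots,4N$ are not thin. For one of them, the corresponding term in \eqref{eq:sum} is at most $C/(N-C)$. Now take $N$ large and $\underline r=2^{-4N}$.
\end{proof}

\section{Propagation of smallness}\label{sec:ucp}

This section contains the only compactness argument of the paper. We do not need to know that the limit map is a minimizer. The set where energy concentrates is treated in the usual way; cf.\ \cite{Lin}.

\begin{prop}\label{prop:small}
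For each $K\geq1$ there is $\delta>0$, depending only on $K$, $n$, $m$ and $M$, with the following property. If $E(1)\leq K$, $q\leq\delta$, and
$$
\int_F|Du|^2\,dx\leq\delta\qquad\text{for some measurable }F\subset B_1\text{ with }|F|\geq2^{-n-2}|B_1|,
$$
then $E(\frac12)\leq\e_0$.
\end{prop}

\begin{proof}
If not, there are $u_k$, $q_k$ and $F_k$ satisfying the hypotheses with $\delta=1/k$, whose normalized energies obey $E_k(\frac12)>\e_0$. Along a subsequence, $v_k:=u_k-(u_k)_1$ converges to some $v$, weakly in $W^{1,2}(B_1)$ and strongly in $L^2(B_1)$, and $|Du_k|^2\,dx$ converges weakly to a finite measure $\mu$ on $B_1$.

\medskip
\textbf{Step 1} (the regular set)\textbf{.}
Consider the open set
$$
G:=\big\{x\in B_1:\ \mu(\overline{B_r(x)})<\e_0r^{-2}|B_r|\ \text{ for some }r\in(0,1-|x|)\big\}.
$$
By Vitali's covering lemma, $\cH^{n-2}(B_1\setminus G)<\infty$. Hence $G$ has full measure. It is also connected: given $x,y\in G$, the radial projection of $B_1\setminus G$ onto a sphere centered at $x$ is $\cH^{n-1}$-null, so some segment from $x$ to a point near $y$ lies in $G$.

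Since $q_k\to0$, Theorem \ref{thm:e-reg} bounds $|Dv_k|$ near each point of $G$, uniformly for large $k$. Thus $v$ is locally Lipschitz in $G$, and $v_k\to v$ locally uniformly there.

\medskip
\textbf{Step 2} (the limit equation)\textbf{.}
For $0\leq\vp\in C_c^\infty(G)$, the maps $\psi_k:=\vp(v_k-v)$ tend to $0$ uniformly and weakly in $W^{1,2}$. By \eqref{eq:harm}, $\int Dv_k:D\psi_k\to0$, and by weak convergence $\int Dv:D\psi_k\to0$. Subtracting, we get $\int\vp|D(v_k-v)|^2\to0$. So $Dv_k\to Dv$ in $L^2_\loc(G)$. We can now pass to the limit in \eqref{eq:harm} for each $\psi\in C_c^\infty(G;\R^m)$ with $|\psi|\leq1$, and this gives $|\Delta v|\leq C|Dv|^2$ in $G$.

\medskip
\textbf{Step 3} (conclusion)\textbf{.}
For each $t>0$, Chebyshev's inequality on $F_k$ shows that
$$
|\{|Dv_k|\leq t\}|\geq2^{-n-2}|B_1|-\frac1{kt^2}.
$$
As $Dv_k\to Dv$ in measure in $B_1$, letting $k\to\infty$ and then $t\to0$ gives $|\{Dv=0\}|\geq2^{-n-2}|B_1|$. By Lemma \ref{lem:ucp}, $v$ is constant in $G$, hence a.e.\ in $B_1$. Therefore $\fint_{B_1}|u_k-(u_k)_1|^2\to0$, and Lemma \ref{lem:hybrid} yields $\limsup_kE_k(\frac12)\leq\theta K$ for every $\theta\in(0,1)$. This is a contradiction.
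\end{proof}

\section{Regularity near the non-coincidence set}\label{sec:reg}

It remains to combine the last two propositions. Since no bound on $u$ itself is assumed, we must also allow for maps that are far from the obstacle on average.

\begin{prop}\label{prop:reg}
Suppose that $0\in P$, $q\geq q_0>0$ and $E(1)\leq K$, where $K\geq1$. Then $E(\bar r)\leq\e_0$ for some $\bar r\in(0,\frac14]$ depending only on $n$, $m$, $M$, $q_0$ and $K$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:decay} with $\theta=\e_0/(2K)$. By Lemma \ref{lem:harm}(ii),
$$
E(\tau)\leq\frac{\e_0}2+C_1\Big(\frac{CK}{(w)_1}\Big)^2 .
$$
So there is $T$, depending only on $n$, $m$, $\kappa$ and $K$, such that $E(\tau)\leq\e_0$ if $(w)_1>T$.

If $(w)_1\leq T$, let $\delta$ be given by Proposition \ref{prop:small}, and let $r\in[\underline r,\delta/K]$ be given by Proposition \ref{prop:scale} with $\delta/K$ in place of $\delta$. The map $u_{0,r}$ has weight $qr\leq\sqrt K\,r\leq\delta$, and its normalized energy in $B_1$ is at most $K$. It therefore satisfies the hypotheses of Proposition \ref{prop:small} with $F=B_1\cap r^{-1}P$, and we conclude that $E(r/2)\leq\e_0$.

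By Lemma \ref{lem:monot}, the radius $\bar r=\min\{\tau,\underline r/2\}$ works in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x_0\in u^{-1}(M)$ be such that $B_{\eta/2}(x_0)\subset\Omega$. Then
$$
E(x_0,\eta/2)\leq A\eta^2,\qquad\text{where }A:=1+C(\eta^{-n}\Lambda+q^2).
$$
Let $\bar r$ be given by Proposition \ref{prop:reg} for $q_0=\frac q2\sqrt{\e_0/A}$ and $K=A\max\{\eta,1\}^2$. We claim that $E(x_0,\bar r\eta/2)\leq\e_0$. If $A\eta^2\leq\e_0$, this follows from Lemma \ref{lem:monot}. Otherwise $q\eta/2\geq q_0$, and Proposition \ref{prop:reg} applies to $u_{x_0,\eta/2}$.

By Theorem \ref{thm:e-reg} and Lemma \ref{lem:monot},
$$
|Du|^2\leq\frac{C}{(\bar r\eta)^2}E(x_0,\eta/2)\leq\frac{CA}{\bar r^2}\qquad\text{a.e.\ in }B_{\bar r\eta/8}(x_0).
$$
Set $\delta_\eta:=\bar r\eta/8$. Since $\delta_\eta<\eta/2$, these balls cover $B_{\delta_\eta}(u^{-1}(M))\cap\Omega_\eta$, and the theorem follows with $c_\eta:=1+\sqrt{CA}/\bar r$.
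\end{proof}

\end{document}
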